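\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ss}{\mathcal S}
\newcommand{\h}{\mathfrak h}
\newcommand{\UC}{\operatorname{UC}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\deq}{\overset{d}{=}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The stationary horizon as the unique coupled invariant measure
for the KPZ fixed point: a proof without exit point bounds}
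\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary horizon (SH) couples Brownian motions of all drifts. Busani,
Sepp\"al\"ainen, and Sorensen proved that it is invariant for the KPZ fixed
point, that it attracts all initial data with suitable asymptotic slopes, and
that it is the only invariant coupling with those slopes. Their proof and the
second proof in Sorensen's dissertation both depend on exit point bounds for
a stationary last-passage model. We give a short proof of the whole theorem
that needs no such bounds. By the quadrangle inequality, a distant exit point
forces a steep increment in the evolved profile. Stationarity makes that
profile a Brownian motion, so such increments are unlikely. The inputs are
the Brownian Burke theorem and two basic results from the construction of the
directed landscape.
\end{abstract}

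\section{Introduction}

\subsection{The stationary horizon in the KPZ class}

The KPZ fixed point \cite{MQR} is the conjectured universal limit of
one-dimensional random growth. The directed landscape (DL) \cite{DOV} supplies
a common noise with which it can be run from all initial conditions at once
\cite{NQR}. Up to a height shift, Brownian motion with diffusivity $\sqrt2$
and any drift is invariant. The stationary horizon (SH) couples these
Brownian motions. It was introduced by Busani \cite{Bus} and found
independently in Brownian last-passage percolation (BLPP) by Sepp\"al\"ainen
and Sorensen \cite{SS}.

Busani, Sepp\"al\"ainen, and Sorensen \cite[Theorem 2.1]{BSS} proved that the
SH is jointly invariant under the DL, attractive, and unique given its slopes.
This identifies the Busemann process of the DL. It is the central theorem of
Sorensen's dissertation \cite{Sor}, and it is stated below as
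Theorem~\ref{thm:main}. Our purpose is to give a simpler proof.

\subsection{Earlier proofs and exit point bounds}

Invariance is proved by taking a limit of a model whose jointly invariant
measures are known. Convergence to the DL holds on compact sets, while the
evolution is a supremum over the whole line. One must therefore show that the
maximizers, or \emph{exit points}, stay tight.

The proof in \cite{BSS} uses exponential last-passage percolation. It combines
the invariant measures of \cite{FS}, their convergence to the SH \cite{Bus},
convergence to the DL \cite{DV21}, and exit point bounds from the literature.
The proof in \cite{Sor}, which is the closest to ours, uses BLPP, for which
the SH is invariant before any limit is taken. There, exit point bounds are
derived by the method of Emrah, Janjigian, and Sepp\"al\"ainen \cite{EJS}. This
involves an auxiliary model with two boundary drifts, a moment generating
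function identity, and expansions around the characteristic direction.

In later work, tightness of exit points is a separate hypothesis of the
last-passage convergence criterion in \cite{BSS2}, and is checked model by
model. Dauvergne and Vir\'ag \cite{DV24} extend the SH to multi-path Busemann
functions as part of an RSK theory for the DL. Dauvergne and Zhang \cite{DZ}
construct a half-space analogue.

\subsection{Summary of the proof, inputs, and organization}

The new step is that tightness of exit points \emph{follows from} stationarity.
Suppose that the exit point for the endpoint $y$ lies to the right of $M$. By
the quadrangle inequality, the evolved profile then increases over $[y,y+1]$
at least as much as the passage time from $M$ does. For fixed $M$, the latter
increment involves only a compact set. It converges to an increment of the DL,
which is close to $2M/t$. But the increment of the evolved profile has the
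same Gaussian law at every stage of the approximation. Hence the event is
unlikely for large $M$. Section~\ref{sec:exit} carries this out, and replaces
all of the exit point analysis described above. We have not found this
argument in the literature. The quadrangle inequality was used for a related
purpose, tightness of the rescaled passage times, in \cite{Vir,DV21}.

The other steps are shorter versions of known arguments.
Section~\ref{sec:BLPP} proves invariance for BLPP. It is the intertwining of
Ferrari and Martin \cite{FM}, adapted in \cite{FS,SS,Sor}, written as the
commutation of two operators. That commutation is the two-line RSK isometry
\cite{NY,BBO,DOV}; see \cite{DV24,BEMSS} for this view of the invariant
measures. For attractiveness we keep the sandwich argument of
\cite{BSS,Sor}, which goes back to \cite{BCK} and uses a comparison lemma from
\cite{Pim}. The facts it needs are proved directly in Section~\ref{sec:max}.
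Section~\ref{sec:proof} completes the proof.

Three results are used without proof: the Brownian Burke theorem, the
convergence of BLPP to the Airy sheet, and the shape bound for the DL. They
are stated as Theorems~\ref{thm:Burke}, \ref{thm:sheet}, and \ref{thm:shape}.
The proof in \cite{Sor} also uses all three. About the SH we use only its
definition.

\subsection{Notation}

\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $C(\R)$ has the topology of uniform convergence on compact sets.
$D(\R,C(\R))$ is the space of right-continuous paths $\R\to C(\R)$ with left
limits, with the $\sigma$-algebra generated by the coordinates.
\item The recentering of $f:\R\to\R$ is $\ol f=f-f(0)$.
\item A $\xi$-\emph{Brownian motion} is a process $\sqrt2\,W(x)+2\xi x$, where
$W$ is a standard two-sided Brownian motion.
\item A \emph{kernel} is a function $K:\R^2\to\R\cup\{-\infty\}$. We set
\[
Kf(y)=\sup_{x\in\R}\{f(x)+K(x,y)\},\qquad
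K^Mf(y)=\sup_{|x|\le M}\{f(x)+K(x,y)\}.
\]
An \emph{exit point} of $Kf(y)$ is an $x$ that attains the first supremum.
\item Kernels and recentering act on tuples of functions coordinatewise.
\item A kernel satisfies the \emph{quadrangle inequality} if
\begin{equation}\label{Q}
K(x,y')+K(x',y)\le K(x,y)+K(x',y')\qquad\text{for all }x\le x',\ y\le y'.
\end{equation}
\end{enumerate}

\section{Brownian last-passage percolation, the directed landscape, and the
KPZ fixed point}

\subsection{Brownian last-passage percolation and the SH}

For $B\in C(\R)$, define
\[
T_Bf(y)=\sup_{x\le y}\{f(x)+B(y)-B(x)\}=B(y)+\sup_{x\le y}\,(f-B)(x).
\]
The operator $T_B$ depends only on the increments of $B$, and it commutes with
adding a constant to $f$. Suppose that $f$ is continuous and that, as
$x\to-\infty$, $B(x)/x\to\lambda$ and $f(x)/x\to\lambda'>\lambda$. Then the
second formula shows that $T_Bf$ is finite and continuous, with slope
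$\lambda'$ at $-\infty$. So the compositions below are well defined.

\begin{definition}\label{def:SH}
For $\bxi=(\xi_1<\dots<\xi_k)$, let $Z_1,\dots,Z_k$ be independent, with $Z_i$
a $\xi_i$-Brownian motion. Let $\mu^\bxi$ be the law of
\begin{equation}\label{mu}
\bigl(Z_1,\ \ol{T_{Z_1}Z_2},\ \dots,\ \ol{T_{Z_1}\cdots T_{Z_{k-1}}Z_k}\bigr).
\end{equation}
The \emph{stationary horizon} is the random element $G=\{G_\xi\}_{\xi\in\R}$ of
$D(\R,C(\R))$ such that $(G_{\xi_1},\dots,G_{\xi_k})\sim\mu^\bxi$ for every
$\bxi$.
\end{definition}

This is the process $G^{\sqrt2}$ of \cite{Sor}, where $\ol{T_BZ}$ is written
$D(Z,B)$. Taking $k=1$ shows that $G_\xi$ is a $\xi$-Brownian motion.

\begin{theorem}[{Brownian Burke theorem \cite{HW}, \cite[Theorem 4]{OY}}]
\label{thm:Burke}
Let $\alpha<\beta$. Let $B$ be an $\alpha$-Brownian motion and $Z$ an
independent $\beta$-Brownian motion. Set $Z'=\ol{T_BZ}$ and $B'=B+Z-Z'$. Then
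$(B',Z')\deq(B,Z)$.
\end{theorem}

Given $B_1,\dots,B_n\in C(\R)$, the last-passage time from $x$ to $y$ is
\begin{equation}\label{LPP}
L_n^B(x,y)=\max\Bigl\{\sum_{r=1}^n\bigl(B_r(u_r)-B_r(u_{r-1})\bigr):
x=u_0\le u_1\le\dots\le u_n=y\Bigr\},
\end{equation}
with $L_n^B(x,y)=-\infty$ if $x>y$. It is continuous on $\{x\le y\}$, and
$L_n^Bf=T_{B_n}\cdots T_{B_1}f$.

The kernel $L_n^B$ satisfies \eqref{Q}. Indeed, if the left side of \eqref{Q}
is finite, take optimal sequences $u$ from $x$ to $y'$ and $v$ from $x'$ to
$y$. Their coordinatewise minimum runs from $x$ to $y$, and their maximum runs
from $x'$ to $y'$. The two new sequences have the same total weight as $u$ and
$v$, because the sum in \eqref{LPP} is a sum of functions of one coordinate
each.

\subsection{The directed landscape}

The DL is a random continuous function $\Ll(x,s;y,t)$, $s<t$. We only need the
kernels $\Ll_t(x,y)=\Ll(x,0;y,t)$. By \cite[Definition 1.4]{DOV}, $\Ll_t$ has
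the law of $(x,y)\mapsto t^{1/3}\Ss(t^{-2/3}x,t^{-2/3}y)$, where $\Ss$ is the
Airy sheet.

\begin{theorem}[{\cite[Theorem 1.3]{DOV}}]\label{thm:sheet}
Let $W_1,W_2,\dots$ be independent standard two-sided Brownian motions, and set
\[
\Ss_n(x,y)=n^{1/6}\Bigl(L_n^W\bigl(2xn^{-1/3},\,1+2yn^{-1/3}\bigr)
-2\sqrt n-2(y-x)n^{1/6}\Bigr).
\]
Then $\Ss_n\Rightarrow\Ss$ with respect to uniform convergence on compact sets.
\end{theorem}

Inequality \eqref{Q} is preserved under this limit. Hence, almost surely,
$\Ll_t$ satisfies \eqref{Q} for all rational $t>0$, and by continuity for all
$t>0$.

\begin{theorem}[{\cite[Corollary 10.7]{DOV}}]\label{thm:shape}
There is an almost surely finite random constant $C$ such that, for all
$x,y\in\R$ and $t>0$, with $\rho=(x^2+y^2+t^2)^{1/2}$,
\[
\Bigl|\Ll_t(x,y)+\frac{(x-y)^2}{t}\Bigr|
\le Ct^{1/3}\log^{4/3}\Bigl(\frac{2(\rho+2)}{t}\Bigr)\log^{2/3}(\rho+2).
\]
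\end{theorem}

We use only the following consequence. For every $t_0>0$,
\begin{equation}\label{shape}
\Ll_t(x,y)=-\frac{(x-y)^2}{t}+o(|x|+|y|+t)
\qquad\text{as }|x|+|y|+t\to\infty\text{ with }t\ge t_0.
\end{equation}
Let $\Omega_0$ be the full-probability event on which $\Ll$ is continuous,
\eqref{shape} holds, and every $\Ll_t$ satisfies \eqref{Q}.

\subsection{The KPZ fixed point}

Let $\UC$ be the set of upper semicontinuous functions
$\h:\R\to\R\cup\{-\infty\}$ that are finite somewhere and satisfy
$\h(x)\le A(1+|x|)$ for some $A$. As in \cite{BSS,Sor}, it carries the
topology of local Hausdorff convergence of hypographs. For continuous
functions this is uniform convergence on compact sets. The KPZ fixed point
started from $\h$ and driven by $\Ll$ is $t\mapsto\Ll_t\h$ \cite{NQR}.

\begin{lemma}\label{lem:basic}
Fix an outcome in $\Omega_0$, along with $t,a,A>0$ and $x_0\in\R$. There is an
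$M$ such that $\Ll_t\h=\Ll_t^M\h$ on $[-a,a]$ for every $\h\in\UC$ that
satisfies $\h(x_0)\ge-A$ and $\h(x)\le A(1+|x|)$ for all $x$. For every
$\h\in\UC$, exit points exist, and $\Ll_t\h$ is a real-valued continuous
element of $\UC$.
\end{lemma}

\begin{proof}
By \eqref{shape} and continuity, there is an $A'$, not depending on $\h$, such
that
\[
\h(x)+\Ll_t(x,y)\le A'(1+|x|+|y|)-(x-y)^2/t\qquad\text{for all }x,y.
\]
For $|y|\le a$, the right side tends to $-\infty$ uniformly as $|x|\to\infty$,
while the left side at $x=x_0$ is bounded below. This gives $M$. The supremum
over $[-M,M]$ is attained by upper semicontinuity, and it is continuous in $y$
because $\Ll_t$ is uniformly continuous on compact sets. Maximizing the right
side over $x$ gives a linear upper bound for $\Ll_t\h$.
\end{proof}

A law on $\UC^k$ is \emph{invariant} if a tuple $\h$ with this law,
independent of $\Ll$, satisfies $\ol{\Ll_t\h}\deq\h$ for all $t>0$.

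\subsection{Main result}

We say that $\h\in\UC$ satisfies the \emph{drift condition for} $\xi\in\R$ if
\begin{equation}\label{drift}
\begin{aligned}
&\limsup_{x\to+\infty}\frac{\h(x)}x\le0
&&\text{and}&&\liminf_{x\to-\infty}\frac{\h(x)}x\ge0,&&\text{when }\xi=0;\\
&\lim_{x\to+\infty}\frac{\h(x)}x=2\xi
&&\text{and}&&\liminf_{x\to-\infty}\frac{\h(x)}x>-2\xi,&&\text{when }\xi>0;\\
&\lim_{x\to-\infty}\frac{\h(x)}x=2\xi
&&\text{and}&&\limsup_{x\to+\infty}\frac{\h(x)}x<-2\xi,&&\text{when }\xi<0.
\end{aligned}
\end{equation}
Infinite values of the upper and lower limits are allowed. A $\xi$-Brownian
motion satisfies this condition almost surely.

\begin{theorem}[\cite{BSS,Sor}]\label{thm:main}
Let $G$ be the SH and $\Ll$ the DL, with $G$ independent of $\{\Ll_t\}_{t>0}$.

\smallskip\noindent
\textup{(Invariance)} For every $t>0$, $\{\ol{\Ll_tG_\xi}\}_{\xi\in\R}\deq G$
as random elements of $D(\R,C(\R))$.

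\smallskip\noindent
\textup{(Attractiveness)} Let $\xi_1<\dots<\xi_k$. Let $(\h_1,\dots,\h_k)$ be a
random element of $\UC^k$, coupled with $(G,\Ll)$ in any way, such that each
$\h_i$ almost surely satisfies the drift condition for $\xi_i$. Then for every
$a>0$,
\begin{equation}\label{attract}
\lim_{t\to\infty}\Pp\bigl(\ol{\Ll_t\h_i}=\ol{\Ll_tG_{\xi_i}}
\text{ on }[-a,a]\text{ for }1\le i\le k\bigr)=1.
\end{equation}
Moreover, $(\ol{\Ll_t\h_1},\dots,\ol{\Ll_t\h_k})\Rightarrow
(G_{\xi_1},\dots,G_{\xi_k})$ as $t\to\infty$, both in $C(\R)^k$ and in $\UC^k$.

\smallskip\noindent
\textup{(Uniqueness)} The law of $(G_{\xi_1},\dots,G_{\xi_k})$ is the only
invariant law on $\UC^k$ under which, for each $i$, the $i$th coordinate
almost surely satisfies the drift condition for $\xi_i$.
\end{theorem}

\section{Invariance of the SH for BLPP}\label{sec:BLPP}

\begin{proposition}\label{prop:BLPP}
Let $\xi_0<\xi_1<\dots<\xi_k$ and $f\sim\mu^{(\xi_1,\dots,\xi_k)}$. If $B$ is a
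$\xi_0$-Brownian motion independent of $f$, then $\ol{T_Bf}\deq f$.
\end{proposition}

\begin{remark}
Once the SH is known to exist, this has a one-line proof. By \eqref{mu},
$(B,\ol{T_Bf})$ has the law of $(G_{\xi_0},G_{\xi_1},\dots,G_{\xi_k})$; now drop
the first coordinate. That argument rests on the consistency of the measures
$\mu^\bxi$, so we give a direct proof as well.
\end{remark}

\begin{lemma}\label{lem:swap}
Let $B,Z\in C(\R)$ with $Z(x)-B(x)\to-\infty$ as $x\to-\infty$. Set
$Z'=\ol{T_BZ}$ and $B'=B+Z-Z'$. Then $T_BT_Z=T_{Z'}T_{B'}$.
\end{lemma}

\begin{proof}
Let $F=Z-B$ and $m(y)=\sup_{x\le y}F(x)$. Up to constants, which do not affect
the operators, $Z'=B+m$ and $B'=Z-m$. For $x\le y$, the kernels of $T_BT_Z$ and
$T_{Z'}T_{B'}$ at $(x,y)$ are, respectively,
\[
B(y)-Z(x)+\max_{[x,y]}F\qquad\text{and}\qquad
B(y)-Z(x)+m(x)+m(y)+\max_{[x,y]}(F-2m).
\]
If $m(x)=m(y)$, then $m$ is constant on $[x,y]$ and the two agree. Suppose that
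$m(x)<m(y)$, so that $\max_{[x,y]}F=m(y)$. On $[x,y]$ we have
$F-2m\le-m\le-m(x)$, with equality at the first point of $[x,y]$ where $F$
reaches the level $m(x)$. Thus $\max_{[x,y]}(F-2m)=-m(x)$, and again the two
agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BLPP}]
Realize $f$ as in \eqref{mu}. Set $B_0=B$ and, for $1\le i\le k$,
\[
Z_i'=\ol{T_{B_{i-1}}Z_i},\qquad B_i=B_{i-1}+Z_i-Z_i'.
\]
By Theorem~\ref{thm:Burke} and induction on $i$,
\[
(B_i,Z_1',\dots,Z_i',Z_{i+1},\dots,Z_k)\deq(B,Z_1,\dots,Z_k).
\]
Lemma~\ref{lem:swap} gives $T_{B_{j-1}}T_{Z_j}=T_{Z_j'}T_{B_j}$. Applying this
for $j=1,\dots,i-1$,
\[
T_B\,T_{Z_1}\cdots T_{Z_{i-1}}Z_i
=T_{Z_1'}\cdots T_{Z_{i-1}'}\,T_{B_{i-1}}Z_i
=T_{Z_1'}\cdots T_{Z_{i-1}'}Z_i'+\text{constant}.
\]
So $\ol{T_Bf}$ is the tuple \eqref{mu} built from $Z_1',\dots,Z_k'$.
\end{proof}

\section{Tightness of exit points from stationarity}\label{sec:exit}

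Fix $a>0$. For $g\in C(\R)$, let $\osc(g)$ be the maximum minus the minimum of
$g$ on $[-a-1,a+1]$. For a kernel $K$ that is finite and continuous on
$R_M=[-M,M]\times[-a-1,a+1]$, let
\[
\Delta_M(K)=\min_{|y|\le a}\,
\min\bigl\{K(M,a+1)-K(M,y),\ K(-M,-a-1)-K(-M,y)\bigr\}.
\]

\begin{lemma}\label{lem:steep}
Let $K$ be such a kernel and assume that it satisfies \eqref{Q}. Let
$f\in C(\R)$ be such that $Kf\in C(\R)$. If $\osc(Kf)<\Delta_M(K)$, then
$Kf=K^Mf$ on $[-a,a]$.
\end{lemma}

\begin{proof}
Let $|y|\le a$ and $x\ge M$. By \eqref{Q},
$K(x,y)\le K(x,a+1)-\bigl(K(M,a+1)-K(M,y)\bigr)$. Hence
\[
f(x)+K(x,y)\le Kf(a+1)-\Delta_M(K)\le Kf(y)-\bigl(\Delta_M(K)-\osc(Kf)\bigr).
\]
For $x\le-M$ we get the same final bound by using $-a-1$ in place of $a+1$. So
the supremum over $|x|\ge M$ is strictly smaller than $Kf(y)$.
\end{proof}

\begin{proposition}\label{prop:limit}
Fix $t>0$. Let $f$ be a random element of $C(\R)^k$ whose coordinates lie in
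$\UC$. Let $K_n$ be random kernels satisfying \eqref{Q}. Assume that $f$ is
independent of $\Ll_t$ and of each $K_n$, and that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item on each compact rectangle, $K_n$ is finite and continuous for large $n$,
and $K_n\Rightarrow\Ll_t$ in the uniform topology;
\item for large $n$, $K_nf$ is a random element of $C(\R)^k$ and
$\ol{K_nf}\deq f$.
\end{enumerate}
Then $\ol{\Ll_tf}\deq f$.
\end{proposition}

\begin{proof}
Let $\Phi:C([-a,a])^k\to[-1,1]$ be continuous, and let $M,r>0$. By
Lemma~\ref{lem:steep}, $K_nf=K_n^Mf$ on $[-a,a]$ unless $\Delta_M(K_n)\le r$ or
$\max_i\osc(K_nf_i)\ge r$. By (ii), the last event has the same probability as
$\{\max_i\osc(f_i)\ge r\}$, and $\E\,\Phi(\ol{K_nf})=\E\,\Phi(f)$. So for
large $n$,
\begin{equation}\label{key}
\bigl|\E\,\Phi(f)-\E\,\Phi\bigl(\ol{K_n^Mf}\bigr)\bigr|
\le2\,\Pp\bigl(\Delta_M(K_n)\le r\bigr)
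+2\,\Pp\bigl(\max_i\osc(f_i)\ge r\bigr).
\end{equation}
Both $\Delta_M(K)$ and $K^Mf|_{[-a,a]}$ are continuous functions of the pair
$(K|_{R_M},f)$. Let $n\to\infty$. By (i), independence, and the portmanteau
theorem, \eqref{key} holds with $\Ll_t$ in place of $K_n$.

Next let $M\to\infty$. By \eqref{shape}, uniformly in $|y|\le a$,
\[
\Ll_t(\pm M,\pm(a+1))-\Ll_t(\pm M,y)=\frac{2M(a+1\mp y)}{t}+o(M)
\ge\frac{2M}t+o(M).
\]
Thus $\Delta_M(\Ll_t)\to\infty$ almost surely. By Lemma~\ref{lem:basic},
$\Ll_t^Mf=\Ll_tf$ on $[-a,a]$ for all large $M$. Therefore
\[
\bigl|\E\,\Phi(f)-\E\,\Phi\bigl(\ol{\Ll_tf}\bigr)\bigr|
\le2\,\Pp\bigl(\max_i\osc(f_i)\ge r\bigr).
\]
Finally, let $r\to\infty$. Since $a$ and $\Phi$ are arbitrary, the laws agree.
\end{proof}

\begin{remark}
The proof uses no formula for $K_n$. It gives tightness of the exit points but
not the cubic exponential tail bound proved in \cite{Sor}. That bound is not
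part of Theorem~\ref{thm:main}.
\end{remark}

\section{Maximizers and comparison for the KPZ fixed point}\label{sec:max}

Three lemmas are needed for attractiveness. They locate the exit points at
large times, turn an ordering of exit points into an ordering of increments,
and show that nearby components of the SH agree locally.

\begin{lemma}\label{lem:direction}
Fix an outcome in $\Omega_0$, and let $\h\in\UC$ satisfy the drift condition
for $\xi$. Let $a,\ve>0$. For all large $t$ and all $|y|\le a$, every exit
point of $\Ll_t\h(y)$ lies in $((\xi-\ve)t,(\xi+\ve)t)$.
\end{lemma}

\begin{proof}
The proof uses only \eqref{shape} and \eqref{drift}, so by reflection we may
assume $\xi\ge0$. If $\xi=0$, set $\gamma=0$. If $\xi>0$, choose
$\gamma\in[0,\xi)$ with $\liminf_{x\to-\infty}\h(x)/x\ge-2\gamma$. Let
$\psi(x)=2\xi x^++2\gamma x^-$. For every $\eta>0$, the function
$\h(x)-\psi(x)-\eta|x|$ is bounded above.

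Let $t_j\to\infty$ and $|y_j|\le a$, and let $u_jt_j$ be an exit point of
$\Ll_{t_j}\h(y_j)$. It suffices to show that $u_j\to\xi$. By \eqref{shape},
there are $\eta_j\to0$ such that
\begin{equation}\label{twosided}
\xi^2-\eta_j\le t_j^{-1}\Ll_{t_j}\h(y_j)\le\psi(u_j)-u_j^2+\eta_j(1+|u_j|).
\end{equation}
The upper bound comes from evaluating at the exit point. The lower bound comes
from evaluating at $x=\xi t_j$ if $\xi>0$, and at a fixed point where $\h$ is
finite if $\xi=0$.

By \eqref{twosided}, the sequence $u_j$ is bounded, and each limit point $u$
satisfies $\psi(u)-u^2\ge\xi^2$. For $u<0$ we have
$\psi(u)-u^2=\gamma^2-(u+\gamma)^2<\xi^2$. For $u\ge0$ we have
$\psi(u)-u^2=\xi^2-(u-\xi)^2$. Hence $u=\xi$.
\end{proof}

\begin{lemma}\label{lem:compare}
Fix an outcome in $\Omega_0$, and let $f,g\in\UC$ and $y<y'$. Let $z$ be an
exit point of $\Ll_tf(y')$ and $z'$ an exit point of $\Ll_tg(y)$. If $z\le z'$,
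then
\[
\Ll_tf(y')-\Ll_tf(y)\le\Ll_tg(y')-\Ll_tg(y).
\]
\end{lemma}

\begin{proof}
The left side is at most $\Ll_t(z,y')-\Ll_t(z,y)$, and the right side is at
least $\Ll_t(z',y')-\Ll_t(z',y)$. Apply \eqref{Q}.
\end{proof}

\begin{lemma}\label{lem:stick}
For $\xi\in\R$ and $\delta>0$, the function $G_{\xi+\delta}-G_{\xi-\delta}$ is
almost surely nondecreasing. For each $a>0$, the probability that it is
constant on $[-a,a]$ tends to $1$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
By \eqref{mu} with $k=2$, this function is distributed as the recentering of
$y\mapsto\sup_{x\le y}X_\delta(x)$. Here $X_\delta(x)=2W(x)+4\delta x$, and $W$
is a standard two-sided Brownian motion. The running supremum is
nondecreasing. It is constant on $[-a,a]$ if
\[
\sup_{x\le-a}X_\delta(x)\ge\max_{|x|\le a}X_\delta(x).
\]
Almost surely, as $\delta\downarrow0$, the left side increases to
$\sup_{x\le-a}2W(x)=\infty$, while the right side stays bounded.
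\end{proof}

\section{Proof of invariance, attractiveness, and uniqueness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Invariance.} Fix $t>0$ and $\bxi=(\xi_1<\dots<\xi_k)$, and let
$f=(G_{\xi_1},\dots,G_{\xi_k})$. Take the $W_r$ of Theorem~\ref{thm:sheet}
independent of $f$. For each $n$, set $\theta=(n/t)^{1/3}$ and
\[
B_r(u)=t^{1/3}n^{1/6}\,W_r\bigl(2t^{-2/3}n^{-1/3}u\bigr)-2\theta u,
\qquad1\le r\le n.
\]
These are independent $(-\theta)$-Brownian motions. Substituting in
\eqref{LPP} gives
\[
K_n(x,y):=L_n^B\bigl(x,\,y+\tfrac12t\theta\bigr)-t\theta^2
=t^{1/3}\Ss_n\bigl(t^{-2/3}x,\,t^{-2/3}y\bigr).
\]
So $K_n$ satisfies \eqref{Q}, and Theorem~\ref{thm:sheet} gives condition (i)
of Proposition~\ref{prop:limit}.

For large $n$ we have $-\theta<\xi_1$. Then $n$ applications of
Proposition~\ref{prop:BLPP} give $\ol{L_n^Bf}\sim\mu^\bxi$. The law $\mu^\bxi$
is preserved when all coordinates are translated by the same amount and
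recentered, because this is true of the joint law of the $Z_i$ in \eqref{mu}.
Hence $\ol{K_nf}\sim\mu^\bxi$, which is condition (ii).
Proposition~\ref{prop:limit} yields
\begin{equation}\label{fdd}
\bigl(\ol{\Ll_tG_{\xi_1}},\dots,\ol{\Ll_tG_{\xi_k}}\bigr)\sim\mu^\bxi.
\end{equation}

It remains to check that $\xi\mapsto\ol{\Ll_tG_\xi}$ lies in $D(\R,C(\R))$. By
Lemma~\ref{lem:stick} for rational parameters and right-continuity, almost
surely $G_\beta-G_\alpha$ is nondecreasing and vanishes at $0$ for all
$\alpha<\beta$. So for an integer $\ell\ge1$ and $|\xi|\le\ell$, we have
$|G_\xi|\le|G_{-\ell}|+|G_\ell|$, and the right side grows at most linearly.
Given $a$, Lemma~\ref{lem:basic} provides a single $M$ such that
$\Ll_tG_\xi=\Ll_t^MG_\xi$ on $[-a,a]$ for all $|\xi|\le\ell$. The map $\Ll_t^M$
is $1$-Lipschitz from $C([-M,M])$ to $C([-a,a])$. Therefore right-continuity and
the existence of left limits pass from $G_\xi$ to $\ol{\Ll_tG_\xi}$. Together
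with \eqref{fdd}, this proves invariance.

\medskip\noindent
\textbf{Attractiveness.} By a union bound, it suffices to prove
\eqref{attract} for a single pair $(\h,\xi)=(\h_i,\xi_i)$. Fix $\delta>0$.
Almost surely, Lemma~\ref{lem:direction} with $\ve=\delta/2$ applies to each of
$G_{\xi-\delta}$, $G_\xi$, $\h$, and $G_{\xi+\delta}$. The lemma is
deterministic, so the coupling plays no role. For large $t$ and endpoints in
$[-a,a]$, all exit points for $\h$ and $G_\xi$ then lie to the right of those
for $G_{\xi-\delta}$ and to the left of those for $G_{\xi+\delta}$.

Let $E_t$ be the event that, for both $g=\h$ and $g=G_\xi$, the functions
\begin{equation}\label{sandwich}
\Ll_tg-\Ll_tG_{\xi-\delta}\qquad\text{and}\qquad\Ll_tG_{\xi+\delta}-\Ll_tg
\end{equation}
are nondecreasing on $[-a,a]$. By Lemma~\ref{lem:compare}, almost surely $E_t$
occurs for all large $t$. Hence $\Pp(E_t)\to1$.

Let $F_t$ be the event that $\Ll_tG_{\xi+\delta}-\Ll_tG_{\xi-\delta}$ is
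constant on $[-a,a]$. By \eqref{fdd}, $\Pp(F_t)=p(\delta)$ does not depend on
$t$, and by Lemma~\ref{lem:stick}, $p(\delta)\to1$ as $\delta\downarrow0$. On
$E_t\cap F_t$, the two functions in \eqref{sandwich} are nondecreasing with
constant sum on $[-a,a]$, so each is constant there. Comparing $g=\h$ with
$g=G_\xi$ shows that $\ol{\Ll_t\h}=\ol{\Ll_tG_\xi}$ on $[-a,a]$. Thus
\[
\liminf_{t\to\infty}\Pp\bigl(\ol{\Ll_t\h}=\ol{\Ll_tG_\xi}\text{ on }[-a,a]\bigr)
\ge p(\delta).
\]
Letting $\delta\downarrow0$ proves \eqref{attract}.

By \eqref{attract} and \eqref{fdd}, for each $a$, the law of
$(\ol{\Ll_t\h_i})_{i\le k}$ restricted to $[-a,a]$ converges in total variation
to the corresponding restriction of $\mu^\bxi$. This gives weak convergence in
$C(\R)^k$, and hence in $\UC^k$.

\medskip\noindent
\textbf{Uniqueness.} The law $\mu^\bxi$ is invariant by \eqref{fdd}, and its
coordinates satisfy the drift conditions. Let $\nu$ be any law with these two
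properties, and take $(\h_1,\dots,\h_k)\sim\nu$ independent of $(G,\Ll)$. Then
$(\ol{\Ll_t\h_i})_{i\le k}$ has law $\nu$ for every $t>0$ and converges in
distribution to $\mu^\bxi$. Hence $\nu=\mu^\bxi$.
\end{proof}

\end{document}
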